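\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\newtheorem{theorem}{Theorem}
\newtheorem{define}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title{Secret key capacity without an authenticated channel: multiterminal and quantum sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines when a group of terminals sharing copies of a correlated source can agree on a secret key over a network that an adversary controls completely. Maurer and Wolf answered this question for two terminals and a classical source. We answer it for any number of terminals and any finite dimensional source.

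For classical terminals, the key capacity is zero if the adversary can simulate the observations on one side of some cut to the terminals on the other side. Otherwise it equals the capacity with an authenticated public channel. In particular, the Csisz\'ar--Narayan capacity requires no authentication at all. The proof gives a protocol that verifies a discussion of any length, with failure probability $\delta$, from $O(\log(1/\delta))$ copies of the source, even when no two terminals are correlated.

For quantum sources and quantum links, the same cut condition identifies exactly the states that can replace the initial key of quantum key distribution. For quantum sources and classical links, the capacity is still all or nothing, but the cut condition must be changed, and the correct condition involves tensor-stable positive maps.
\end{abstract}

\section{Introduction}

A public discussion is only useful if its participants have heard the same thing. The theory of secret key agreement takes this for granted: the adversary may listen to the discussion but may not alter it~\cite{maurer93,ac93}. The assumption is made in the multiterminal model of Csisz\'ar and Narayan~\cite{cn04,nt16} and in key distillation from quantum states~\cite{dw05,sw23}. It is usually justified by a message authentication code~\cite{wc81}, which needs a secret key, the very resource that the terminals set out to create. Our goal is to decide when the source itself can break this circle, and at what cost in key rate.

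Unauthenticated networks have been studied outside of information theory. Barak et al.~\cite{barak05} showed, under computational assumptions, that an adversary who controls the network can be limited to splitting the parties into groups which run separate executions. Without a setup such a split cannot be prevented. In quantum cryptography, Barnum~\cite{barnum99} and Jensen and Schack~\cite{js00} used particular pure entangled states as tokens of identity. These works do not say which noisy resources suffice.

The information theoretic study began with Maurer~\cite{maurer97} and Maurer and Wolf~\cite{mw03}. They proved that two terminals with a classical source either lose nothing to an active adversary or lose everything, according to whether she can simulate one terminal's observation to the other. Tu and Lai~\cite{tl14} showed how to check this condition by linear programming. Renner and Wolf~\cite{rw04} treated two terminals whose observations are not memoryless, and Ostrev~\cite{ostrev18} obtained authentication from an advantage in channel noise. All of these results concern one classical sender and one classical receiver. To our knowledge, the corresponding question has remained open both for a general multiterminal source and for a general quantum source.

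Neither case reduces to the known one. Among three or more terminals, every pair may be independent although the group has positive key capacity. Then no link can be authenticated by its two ends. A third terminal can help, but its help travels over the same network, and the adversary can show different messages to different terminals. With a quantum source, the direct translation of the Maurer--Wolf theorem is false, as we shall see.

We show that the adversary's only successful strategy is to impersonate one side of a cut to the other. The main tool is a protocol which repeatedly forces any group of terminals with a common view either to detect that it is isolated or to break into smaller groups. It needs no secrecy, so it can be appended to any protocol designed for an authenticated channel. Our results therefore apply even where the capacity with an authenticated channel is itself unknown.

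Section~\ref{sec:for} gives the formulation, and Section~\ref{sec:prior} reviews the methods on which we build. The results are in Section~\ref{sec:main} and examples in Section~\ref{sec:ex}. All proofs are deferred to the appendices.

\section{Formulation}\label{sec:for}

\subsection{Notation}

We write $[m]=\{1,\dots,m\}$, and $\log$ is to base $2$. A \emph{cut} is a nonempty proper subset $S\subset[m]$, and $\bar S$ is its complement. The cuts $S$ and $\bar S$ are regarded as different. For systems $A_1,\dots,A_m$, the joint system $(A_i)_{i\in S}$ is written $A_S$, and subscripts on a state denote marginals.

A \emph{channel} is a completely positive trace preserving map. An \emph{instrument} is a finite family of completely positive maps, one for each outcome, whose sum is a channel. The \emph{effect} of a completely positive map $\mc N$ is the operator $M$ with $\Tr\mc N(X)=\Tr(MX)$ for all $X$. A POVM is \emph{informationally complete} if its elements span all operators. The adjoint of a map $\Lambda$ is $\Lambda^*$, and $\Delta(\sigma,\sigma')=\frac12\|\sigma-\sigma'\|_1$. A reader interested only in classical sources may read states as distributions and instruments as randomized operations.

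\subsection{Model}

A \emph{source} is a state $\rho$ on finite dimensional systems $A_1\cdots A_mE$, where $m\ge2$. Independent copies of $\rho$ are distributed, with terminal $i$ holding the systems $A_i$ and the adversary, Eve, holding the systems $E$. The terminals are honest and share nothing else. We say that the \emph{terminals are classical} if
\[
\rho=\sum_{x} p(x)\,\proj{x_1}\otimes\cdots\otimes\proj{x_m}\otimes\rho_E^x .
\]
This includes the usual source $(X_1,\dots,X_m,Z)$, in which Eve is classical as well.

A \emph{protocol} is a fixed finite list of rounds, each with a designated speaker. The speaker applies an instrument to its own systems and announces the outcome to everyone. The instrument may depend on the speaker's \emph{view}, which is the list of announcements it has made or received. If the \emph{links are quantum}, the speaker may also send quantum systems to named terminals. Links are classical unless stated otherwise. A terminal may halt early, which counts as rejecting.

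A \emph{passive} Eve delivers everything unchanged and in order, and keeps a copy of the announcements. All views are then equal, and we call the common view the \emph{transcript}. An \emph{active} Eve activates the terminals one at a time, in any order she likes. An activated terminal processes its next round. If it is the speaker, its output goes to Eve alone. Otherwise it takes whatever Eve supplies as the output of that round. Eve has unlimited quantum memory and may stop at any time, in which case the terminals that have not finished reject.

\subsection{Operational Definitions}

A set $\mc U\subseteq[m]$ of at least two \emph{users} wants a key, and any other terminals are helpers. At the end of a key protocol each user either accepts and outputs $\ell$ bits, or rejects and outputs $\perp$. Let $\omega$ be the joint state of these outputs and of $G$, which consists of Eve's final memory and the set of accepting users. Let $\omega^{\rm id}$ be obtained from $\omega_G$ by drawing one uniform $\ell$-bit string, independent of $G$, and giving it to every accepting user, with $\perp$ for the others. The map $\omega\mapsto\omega^{\rm id}$ is linear, and we also apply it to subnormalized states.

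\begin{define}
Consider a key protocol that uses $n$ copies of $\rho$. It is a \emph{passive $(n,\ell,\epsilon)$ protocol} if, under a passive Eve, no terminal halts, all users accept, and $\Delta(\omega,\omega^{\rm id})\le\epsilon$. It is an \emph{active $(n,\ell,\epsilon)$ protocol} if all users accept with probability at least $1-\epsilon$ under a passive Eve, and $\Delta(\omega,\omega^{\rm id})\le\epsilon$ for every active Eve.
\end{define}

With classical links, the largest such $\ell$ are denoted $\ell_{\rm P}(n,\epsilon)$ and $\ell_{\rm A}(n,\epsilon)$. The passive and active capacities are
\[
C_{\rm P}=\lim_{\epsilon\to0}\liminf_{n\to\infty}\frac{\ell_{\rm P}(n,\epsilon)}{n},\qquad
C_{\rm A}=\lim_{\epsilon\to0}\liminf_{n\to\infty}\frac{\ell_{\rm A}(n,\epsilon)}{n}.
\]
Replacing halting by blank announcements, and $\perp$ by a fixed key, gives $\ell_{\rm A}(n,\epsilon)\le\ell_{\rm P}(n,2\epsilon)$. Hence $C_{\rm A}\le C_{\rm P}$.

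Our constructions go through a task that involves no secrecy.

\begin{define}
In an \emph{$(L,\delta)$ agreement protocol} each terminal starts with an $L$-bit input, and accepts or rejects as a function of its input and view. Two conditions must hold.
\begin{enumerate}
\item If the inputs are equal and Eve is passive, all terminals accept with probability at least $1-\delta$.
\item Let Eve be active, and let her choose each input when she first activates its terminal. Then with probability at least $1-\delta$, either nobody accepts or all $m$ terminals have started with the same input.
\end{enumerate}
\end{define}

Finally, we need two ways to describe Eve's ability to imitate the far side of a cut.

\begin{define}
A cut $S$ is \emph{simulatable} if there is a channel $\Lambda$ from $E$ to $A_{\bar S}$ such that $(\id\otimes\Lambda)(\rho_{A_SE})=\rho_{A_SA_{\bar S}}$.
\end{define}

\begin{define}\label{def:exposed}
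A \emph{test} for a cut $S$ is a protocol on some number $k$ of copies, in which nobody halts and quantum systems, if any, are sent only from $S$ to $\bar S$. An \emph{impostor} is a single party that holds $E^k$ and takes the place of all of $\bar S$. Against an impostor the rounds are played in order, and all of $S$ hear the same announcements. The test \emph{exposes} $S$ if its honest transcript distribution lies outside the closure of the set of distributions that impostors can produce. We call $S$ \emph{exposed} if some test with classical links exposes it.
\end{define}

No test exposes a simulatable cut, since the impostor can apply $\Lambda$ to every copy and then behave honestly. Note that an impostor is much weaker than an active Eve. It gets no help from the real terminals in $\bar S$, and it cannot tamper with messages inside $S$.

\section{Prior methods}\label{sec:prior}

\subsection{Maurer and Wolf's strategy}

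For $m=2$ and a classical source, $C_{\rm A}=0$ if either cut is simulatable, and $C_{\rm A}=C_{\rm P}$ otherwise~\cite{maurer97,mw03}. To authenticate a message, the sender uses a code to map it to a set of positions and reveals her observations at those positions. The receiver compares them with his own. A different message selects mostly different positions, where Eve has to simulate the sender.

We keep the idea of letting a codeword select the copies to be opened. The comparison, however, needs a verifier who holds all the data on its side of the cut. In a network this data is spread over terminals which cannot yet trust each other's messages.

\subsection{Naor, Segev and Smith's strategy}

Interactive authentication shortens a message by repeated hashing, so that only a short string must be protected~\cite{gn93}. Naor, Segev and Smith~\cite{nss08} let both parties contribute randomness to each hash, so that Eve gains nothing by running one party ahead of the other. We use an $m$-party form of this device.

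\subsection{Buscemi's strategy}

Buscemi~\cite{buscemi12} compared quantum states by games in which a player receives a quantum question, performs a Bell measurement and returns a classical answer. By teleportation, anyone who reproduces the answers can also reproduce the player's system. This supplies our test when links are quantum.

\subsection{Communication for omniscience}

For a classical source with no side information at Eve, Csisz\'ar and Narayan~\cite{cn04} proved that
\begin{equation}\label{eq:cn}
C_{\rm P}=H(X_{[m]})-\min\sum_{i=1}^m R_i ,
\end{equation}
where the minimum is over rates with $\sum_{i\in B}R_i\ge H(X_B|X_{\bar B})$ for every cut $B$ that does not contain all the users. Their protocol assumes that every announcement reaches every terminal unchanged.

\section{Main Contributions}\label{sec:main}

Our first result shows that tests against impostors can be combined to defeat an active Eve.

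\begin{theorem}\label{thm:agree}
Suppose that every cut is exposed by some test. Then there is a constant $c$ such that, for all positive integers $L$ and $\lambda$, there is an $(L,2^{-\lambda})$ agreement protocol using at most $c\lambda$ copies of $\rho$. It needs quantum links only if the tests do.
\end{theorem}

The proof is in Appendix~\ref{app:agree}. Its idea is to group the terminals by what they have seen so far. Each terminal encodes its entire history and lets the codeword choose the copies on which it runs the next test. Suppose that a group is exactly $S$ when the test for $S$ comes up. The other terminals then open mostly different copies and are of little use to Eve. If she keeps the views within $S$ equal, she is no better off than an impostor and is caught. If she does not, the group splits. A group can split only so many times, and a single terminal cannot split at all.

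The number of copies does not depend on $L$, and its order in $\lambda$ is optimal. Indeed, with $d=\dim A_{\bar S}$ we have $\rho_{A_SA_{\bar S}}\le d^2\rho_{A_S}\otimes I/d$. By playing the part of $\bar S$ on maximally mixed states, Eve makes $S$ accept an $n$-copy protocol with probability at least $(1-\delta)d^{-2n}$. We have not optimized the constant $c$, which grows very quickly with $m$.

Applying Theorem~\ref{thm:agree} to the views of a passive protocol gives the following.

\begin{theorem}\label{thm:main}
Let the source be arbitrary and the links classical.
\begin{enumerate}
\item If every cut is exposed, then
\[
\ell_{\rm A}(n+c\lambda,\epsilon+2^{-\lambda})\ge\ell_{\rm P}(n,\epsilon)
\]
for all $n$, $\epsilon$ and $\lambda$. In particular, $C_{\rm A}=C_{\rm P}$.
\item If a cut with users on both sides is not exposed, then $\ell_{\rm A}(n,\epsilon)=0$ for all $n$ and all $\epsilon<1/6$.
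\end{enumerate}
\end{theorem}

When all terminals are users, the two cases are exhaustive. For classical terminals the condition involves only one copy of the source.

\begin{theorem}\label{thm:classical}
If the terminals are classical, a cut is exposed if and only if it is not simulatable. Hence, for $\mc U=[m]$,
\[
C_{\rm A}=\begin{cases}0&\text{if some cut is simulatable,}\\ C_{\rm P}&\text{otherwise.}\end{cases}
\]
\end{theorem}

Here a cut $S$ is simulatable exactly when some POVM $\{N_y\}$ on $E$ satisfies
\[
\sum_{x_{\bar S}}p(x_S,x_{\bar S})\Tr\big(N_y\,\rho_E^{x_S,x_{\bar S}}\big)=p(x_S,y)\qquad\text{for all }x_S,\,y .
\]
This is a semidefinite feasibility problem, and a linear one when Eve is classical. The case of two terminals and a classical Eve is the theorem of Maurer and Wolf.

If Eve has no side information, a cut is simulatable only when its two sides are independent. Such a cut is useless for key agreement anyway.

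\begin{cor}\label{cor:cn}
For every classical source with no side information at Eve, and every set of users, $C_{\rm A}$ is given by~\eqref{eq:cn}.
\end{cor}

Theorems~\ref{thm:main} and~\ref{thm:classical} and Corollary~\ref{cor:cn} are proved in Appendix~\ref{app:main}. One case with helpers is not covered: Eve has side information, and there are cuts that are not exposed, but each of them has all users on one side. We do not determine $C_{\rm A}$ in that case.

We turn next to quantum links. These allow the terminals to create as much key as they like once they can authenticate. The question is therefore which sources can start the process.

\begin{theorem}\label{thm:quantum}
Let the source be arbitrary, the links quantum, and $\mc U=[m]$. If no cut is simulatable, there is a constant $c'$ such that an active $(c'\lambda,\ell,2^{-\lambda})$ protocol exists for all positive integers $\ell$ and $\lambda$. If some cut is simulatable, there is no active $(n,1,\epsilon)$ protocol for any $n$ and any $\epsilon<1/6$.
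\end{theorem}

The proof is in Appendix~\ref{app:quantum}. In view of Theorems~\ref{thm:classical} and~\ref{thm:quantum}, one might expect simulatability to decide the remaining case, that of quantum terminals with classical links. It does not. Over classical links Eve needs only to reproduce measurement outcomes, and for this a map that is not completely positive can be enough.

A linear map $\Lambda$ is \emph{tensor-stable positive} if $\Lambda^{\otimes k}$ is positive for every $k$. Consider two terminals, Alice with system $A$ and Bob with system $B$. Call the source \emph{faithful} if the map $N\mapsto\Tr_E[(I\otimes N)\rho_{BE}]$ is injective.

\begin{theorem}\label{thm:tsp}
For a faithful source, the cut $\{\mathrm{Bob}\}$ fails to be exposed if and only if there is a trace preserving, tensor-stable positive map $\Lambda$ from $E$ to $A$ with $(\id\otimes\Lambda)(\rho_{BE})=\rho_{BA}$.
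\end{theorem}

The proof is in Appendix~\ref{app:tsp}. M\"uller-Hermes, Reeb and Wolf~\cite[Theorem~2]{mrw16} showed that a tensor-stable positive map into or out of a qubit is either completely positive, or completely positive followed by transposition. So if $A$ or $E$ is a qubit, the condition is again a semidefinite feasibility problem.

In higher dimensions we do not have a single-letter form of Definition~\ref{def:exposed}, and Theorem~\ref{thm:tsp} explains the difficulty. Take any positive trace preserving $\Lambda$ and any finite set of states $\psi_b$ that spans the operators on $E$. Give Bob a uniform index $b$, give Eve $\psi_b$, and give Alice $\Lambda(\psi_b)$. This source is faithful, and Bob's cut is exposed exactly when $\Lambda$ is not tensor-stable positive. A criterion for all sources would thus characterize the trace preserving tensor-stable positive maps, a problem raised in~\cite{mrw16}.

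\section{Examples}\label{sec:ex}

In all examples every terminal is a user.

First, let $m\ge3$, let $X_1,\dots,X_{m-1}$ be independent uniform bits, and let $X_m$ be their parity. Eve has no side information. Any $m-1$ of the terminals are independent, so no proper subset of them can authenticate anything on its own. The minimum in~\eqref{eq:cn} is attained at $R_i=(m-2)/(m-1)$, and Corollary~\ref{cor:cn} gives $C_{\rm A}=1/(m-1)$.

Second, none of the $2^m-2$ conditions in Theorem~\ref{thm:classical} can be dropped. Fix a cut $S$. Let $X,V,V'$ be independent uniform bits, and let $Y$ and $Z$ be the outputs of two independent binary symmetric channels with input $X$ and the same crossover probability in $(0,1/2)$. Every terminal in $S$ observes $(X,V)$, every terminal in $\bar S$ observes $(Y,V')$, and Eve observes $Z$. One terminal from each side can generate key at rate $I(X;Y)-I(Y;Z)>0$~\cite{maurer93,ac93} and forward it using $V$ and $V'$ as one-time pads. Hence $C_{\rm P}>0$. The cut $S$ is simulatable, with $Z$ in place of $Y$, so $C_{\rm A}=0$. The cut $\bar S$ is not simulatable, by data processing. Every other cut separates two terminals that share a bit independent of $Z$, so it is not simulatable either.

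Third, suppose that Eve holds a purification. Every extension of the terminals' state is then obtained by applying a channel to $E$. So $S$ is simulatable exactly when there is a state on $A_SA_{\bar S}A'_{\bar S}$ whose marginals on $A_SA_{\bar S}$ and $A_SA'_{\bar S}$ both equal $\rho_{A_SA_{\bar S}}$. For a Bell pair mixed with white noise, with fidelity $F$, such an extension exists if and only if $F\le3/4$~\cite{jv13}. By Theorem~\ref{thm:quantum}, these pairs can replace the initial key of quantum key distribution if and only if $F>3/4$. With an authenticated channel they are distillable for all $F>1/2$~\cite{bbpssw96}.

Finally, let $\psi_1,\dots,\psi_6$ be the eigenstates of the three Pauli operators. Give Bob a uniform index $b$, give Eve $\psi_b$, and give Alice the transpose $\psi_b^{T}$. Let $X$ be the result of measuring Alice's qubit in the computational basis. Devetak and Winter~\cite{dw05} showed that the rate $I(X;B)-I(X;E)$ is achievable, so
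\[
C_{\rm P}\ge\tfrac13-\big(1-h_2(\tfrac13)\big)>\tfrac14 ,
\]
where $h_2$ is the binary entropy.

Neither cut of this source is simulatable. For Bob's cut, the only linear map that works is transposition, which is not a channel. For Alice's cut, Eve would need a POVM with $\sum_{b'}\Tr(N_b\psi_{b'})\psi_{b'}^T=\psi_b^T$. The right side is pure, so $N_b$ would be orthogonal to the other five states. These span all operators, which forces $N_b=0$, a contradiction. Nevertheless, transposition is tensor-stable positive, so $C_{\rm A}=0$ by Theorems~\ref{thm:main} and~\ref{thm:tsp}. This source yields no key over unauthenticated classical links, and an unlimited amount over unauthenticated quantum links.

\appendices

\section{Protocol construction primer}

We need four lemmas. The first says that Eve gains nothing from controlling the messages inside $S$, so long as she must keep the views there equal.

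\begin{lemma}\label{lem:sync}
Let the members of $S$ run a test for $S$ on $k$ copies, against an active Eve who holds $E^k$ and has no access to $A_{\bar S}^k$. There is an impostor such that, for every transcript $\tau$,
\[
\Pr(\text{all of $S$ finish with view }\tau)\le\Pr(\text{the impostor produces }\tau).
\]
\end{lemma}

\begin{IEEEproof}
The impostor runs Eve internally. It maintains the invariant that the view Eve has given to each member of $S$ is a prefix of the transcript actually played.

Suppose Eve activates member $i$ for its round $t$. By the invariant, at least $t-1$ rounds have been played. If round $t$ has not been played, the impostor plays it now. When its speaker is in $S$, the impostor lets it speak and stores its announcement and any quantum output. When its speaker is in $\bar S$, the impostor announces the value that Eve is delivering to $i$.

Round $t$ has now been played. If $i$ is its speaker, the impostor hands Eve the stored output. Otherwise it compares Eve's delivery with the announcement of round $t$. If they differ, or if Eve stops early, it abandons the simulation and completes the test arbitrarily.

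Fix a sequence of activations and classical values in which all members finish with view $\tau$. Its probability in the real attack is the trace of a composition of instrument elements, some belonging to Eve and some to the members. The simulation applies the same elements, except that a member's element may be applied before Eve asks for it. Such an element commutes with everything applied in between, since members of $S$ receive no quantum systems and the stored output is left untouched. The sequence therefore has the same probability in the simulation, where it produces $\tau$. Summing over sequences proves the claim.
\end{IEEEproof}

The second lemma controls repetitions of a test. A martingale bound does not apply directly, because earlier announcements may depend on Eve's systems from later repetitions. The lemma is a version of the product property of quantum interactive proofs~\cite{kw00,gutoski09}, and we include a short proof.

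\begin{lemma}\label{lem:product}
Let $g$ be a positive function of the transcript of a test, and let $v$ be the supremum of $\mathbb E[g]$ over impostors. Run the test $N$ times in sequence on disjoint copies, with transcripts $\tau_1,\dots,\tau_N$. Then every impostor holding all the systems $E$ from the start satisfies $\mathbb E\big[\prod_{a=1}^N g(\tau_a)\big]\le v^N$.
\end{lemma}

\begin{IEEEproof}
Let the test use $k$ copies, and let $M\ge0$ be an operator on $E^k$. Apply to $E^k$ a completely positive map with effect $M$, give its output to an impostor, and run the test. This assigns an unnormalized weight $w(\tau)$ to each transcript. Let $F(M)$ be the supremum of $\sum_\tau g(\tau)w(\tau)$ over all such maps and impostors.

The function $F$ is finite, nonnegative and homogeneous of degree one, and $F(I)=v$. Also $F(M+M')\ge F(M)+F(M')$, since two maps can be added with a flag that tells the impostor which one was applied. So $F$ is concave on the positive cone and has a supergradient $Y$ at the interior point $I$:
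\[
F(M)\le v+\Tr[Y(M-I)].
\]
Taking $M=tI$ for all $t>0$ shows that $\Tr Y=v$. Therefore $F(M)\le\Tr(YM)$, and $Y\ge0$ because $F\ge0$.

We now use induction on $N$. Fix a transcript $\tau$ of the first $N-1$ repetitions. The last $k$ copies are initially independent of everything else, and $S$ has not yet touched them. So the first $N-1$ repetitions, restricted to $\tau$, act on these copies as a completely positive map from $E^k$ to the impostor's memory. Call its effect $M_\tau$. Then
\[
\mathbb E\Big[\prod_{a\le N}g(\tau_a)\Big]\le\sum_\tau F(M_\tau)\prod_{a<N}g(\tau_a)\le v\sum_\tau\frac{\Tr(YM_\tau)}{v}\prod_{a<N}g(\tau_a).
\]
Here $\Tr(YM_\tau)/v$ is the probability of $\tau$ when the impostor replaces the last $E^k$ by a locally prepared state $Y/v$. That is an impostor for $N-1$ repetitions, so the last sum is at most $v^{N-1}$.
\end{IEEEproof}

The third lemma allows the discussion to be verified after it has taken place. Reductions of this kind for quantum key distribution are studied in~\cite{tnt26}.

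\begin{lemma}\label{lem:delay}
Let a key protocol with classical links start from any joint state of the terminals and Eve's memory, and let $\mc T$ be a set of transcripts after which every user outputs a key. Let $\sigma$ be the subnormalized state of the keys, the transcript and Eve's memory in a passive run, restricted to $\mc T$. Now let Eve be active, and let her also choose which users accept. Let $\omega'$ be the final state, restricted to the event that all $m$ terminals finish with the same view and that this view lies in $\mc T$. Then $\Delta(\omega',\omega'^{\rm id})\le\Delta(\sigma,\sigma^{\rm id})$.
\end{lemma}

\begin{IEEEproof}
Fix $\tau\in\mc T$. On the event that all views equal $\tau$, each terminal applies the same instrument elements as in a passive run with transcript $\tau$. These commute with Eve's operations, which act on other systems.

Let $\mc G_\tau$ be the following map on Eve's memory. Run Eve, answer each activation of a speaker with the corresponding entry of $\tau$, and keep only the branch in which all her deliveries agree with $\tau$ and all terminals finish. This is one branch of an instrument, so it is completely positive and does not increase the trace. The state $\omega'$ arises from $\sigma$ by applying $\mc G_\tau$ controlled on $\tau$, and then replacing the keys of rejecting users by $\perp$. The same map takes $\sigma^{\rm id}$ to $\omega'^{\rm id}$, and it cannot increase the trace norm of their difference.
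\end{IEEEproof}

The last lemma is the Gilbert--Varshamov bound.

\begin{lemma}\label{lem:code}
Let $0<\beta<1$, $q=\lceil 2e/\beta\rceil$ and $N\ge L/\beta$. There is a map $\phi:\{0,1\}^L\to[q]^N$ such that the images of distinct strings agree in fewer than $\beta N$ positions.
\end{lemma}

\begin{IEEEproof}
By the Chernoff bound, the fraction of words that agree with a given word in at least $\beta N$ positions is at most $(e/(\beta q))^{\beta N}\le2^{-\beta N}$. A greedy choice therefore gives at least $2^{\beta N}\ge2^L$ words.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:agree}}\label{app:agree}

\subsection{Protocol construction}

For each cut $S$ fix a test that exposes it. The distributions produced by impostors form a convex set, so a hyperplane separates them from the honest distribution. After rescaling, we obtain a score $f_S$ with values in $[0,1]$, whose honest mean is $\mu_S$ and whose mean under every impostor is at most $\mu_S-2\gamma$. As there are finitely many cuts, one $\gamma\in(0,1/2]$ serves for all of them. Note that $\mu_S\ge2\gamma$.

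Let $k$ be the largest number of copies used by any of these tests, and call a group of $k$ copies a \emph{block}. Let $b$ bits suffice to record the transcript of any of the tests. Choose $\eta\in(0,\gamma/2]$ with $h(\eta)\le\gamma^2/4$, where $h$ is the binary entropy in nats. Put
\[
\beta=\eta/m,\qquad q=\lceil2e/\beta\rceil,\qquad R=(m-1)(2^m-2),
\]
\[
w=\lambda+\lceil\log(16m^3)\rceil,\qquad \lambda'=\lambda+1+\lceil\log R\rceil .
\]

\noindent\textbf{Compression:} Let $w_u=2^uw$. Choose $U\ge1$ with $4mw_{U-1}\ge L$, and pad each input with zeros to that length. The terminals go through levels $u=U-1,\dots,0$.

At level $u$, terminal $i$ has a string of $4mw_u$ bits, which it reads as a polynomial $P_i$ of degree less than $4m$ over the field with $2^{w_u}$ elements. Each terminal $j$ in turn draws and announces a uniform field element $z_j$. Terminal $i$ then replaces its string by $\big(z_j,P_i(z_j)\big)_{j\in[m]}$, using the values $z_j$ in its own view. This halves the length. After level $0$ the strings have $L_1=2mw$ bits. No copies of the source have been used.

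\noindent\textbf{Testing:} There are $R$ stages, arranged in $m-1$ \emph{sweeps}. Each sweep has one stage for every cut. The \emph{label} of a terminal at stage $s$ is its compressed string followed by its views of stages $1,\dots,s-1$. Labels at stage $s$ have $L_s$ bits, where
\[
N_s=\big\lceil(\beta^{-1}+4\gamma^{-2})(L_s+\lambda')\big\rceil,\qquad L_{s+1}=L_s+bN_s .
\]
Stage $s$ has $qN_s$ fresh blocks, indexed by $[N_s]\times[q]$, and a map $\phi_s:\{0,1\}^{L_s}\to[q]^{N_s}$ from Lemma~\ref{lem:code}. If the stage belongs to the cut $S$, the test for $S$ is run $N_s$ times in sequence. In repetition $a$, a terminal with label $x$ uses its part of the block $(a,\phi_s(x)_a)$.

\noindent\textbf{Decision:} A view of a stage for $S$ \emph{passes} if the average of its $N_s$ scores is at least $\mu_S-\gamma$. A terminal accepts if its views of all $R$ stages pass.

At each stage $L_s+\lambda'$ grows by at most a constant factor. Since $R$ is a constant and $L_1+\lambda'=O(\lambda)$, the total number of copies is $qk\sum_sN_s\le c\lambda$, with $c$ independent of $L$ and $\lambda$.

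\subsection{Rejection analysis}

If the inputs are equal and Eve is passive, all terminals have the same labels and use the same blocks. By Hoeffding's inequality~\cite{hoeffding63}, stage $s$ fails to pass with probability at most $e^{-2\gamma^2N_s}\le2^{-\lambda'}$. So all terminals accept with probability at least $1-R2^{-\lambda'}\ge1-2^{-\lambda}$.

\subsection{False acceptance analysis}

\subsubsection{Compression rarely merges different inputs}

Consider a level $u$ and an ordered pair of terminals $(i,j)$. Suppose that both reach this level, that $i$ does so before $j$, and that $P_i\ne P_j$. Then $z_j$ is drawn after both polynomials are fixed. If the two terminals leave the level with equal strings, then $i$ has received this same $z_j$, and $P_i(z_j)=P_j(z_j)$. This happens with probability at most $4m2^{-w_u}$.

Summing over pairs and levels, the probability that two different strings ever become equal is at most
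\begin{equation}\label{eq:merge}
4m^3\sum_{u\ge0}2^{-w_u}\le8m^32^{-w}\le2^{-\lambda-1}.
\end{equation}

\subsubsection{An isolated group rarely passes its own test}

Let stage $s$ belong to the cut $S$. Define $\mc B_s$ to be the event that, for some label $x$, both of the following hold:
\begin{itemize}
\item the terminals that ever reach stage $s$ with label $x$ are exactly the members of $S$;
\item all members of $S$ finish the stage with the same view, and this view passes.
\end{itemize}
We claim that
\begin{equation}\label{eq:Bs}
\Pr(\mc B_s)\le2^{-\lambda'} .
\end{equation}

Write $N=N_s$. On $\mc B_s$, let $D\subseteq[N]$ be the set of positions at which $\phi_s(x)$ agrees with the codeword of some terminal in $\bar S$ that reaches the stage. These terminals have labels other than $x$, so $|D|\le(m-1)\beta N\le\eta N$. Eve may influence $x$ and $D$ adaptively, so we take a union bound over both. There are at most $2^{L_s}e^{Nh(\eta)}$ possible pairs.

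Fix a pair $(x,D)$, and call the blocks $(a,\phi_s(x)_a)$ with $a\notin D$ \emph{protected}. We build an attack on the $N'=N-|D|$ repetitions that $S$ runs on the protected blocks. The new adversary holds the systems $E$ of those repetitions. She prepares all other copies herself. She simulates the original Eve, all terminals in $\bar S$, and all actions of the members of $S$ outside the protected repetitions. She stops if a member of $S$ reaches stage $s$ with a label other than $x$. She also stops if a terminal in $\bar S$ reaches it with a codeword that agrees with $\phi_s(x)$ outside $D$.

This adversary never needs the systems $A_{\bar S}$ of a protected block. Up to the moment she stops, her simulation is exact, and she does not stop on the part of $\mc B_s$ that has the values $(x,D)$. On that event, all of $S$ finish the protected repetitions with a common view whose total score is at least $(\mu_S-\gamma)N-|D|$, since each score is at most $1$.

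The protected repetitions together form a test for $S$. By Lemma~\ref{lem:sync}, it is enough to bound the probability that an impostor reaches this total. For one repetition and $\theta>0$, Hoeffding's lemma~\cite{hoeffding63} gives
\[
\mathbb E\big[e^{\theta f_S}\big]\le\exp\big(\theta(\mu_S-2\gamma)+\theta^2/8\big)
\]
for every impostor. By Lemma~\ref{lem:product} and Markov's inequality, the probability is therefore at most
\begin{align*}
&\exp\Big(-\theta\big[(\mu_S-\gamma)N-|D|\big]+N'\big[\theta(\mu_S-2\gamma)+\theta^2/8\big]\Big)\\
&\qquad\le\exp\big(-\theta\gamma N/2+\theta^2N/8\big),
\end{align*}
where we used $N'\le N$, $\mu_S\ge2\gamma$ and $|D|\le\gamma N/2$. Taking $\theta=2\gamma$ gives $e^{-\gamma^2N/2}$. Hence
\[
\Pr(\mc B_s)\le2^{L_s}e^{Nh(\eta)-\gamma^2N/2}\le2^{L_s}e^{-\gamma^2N/4}\le2^{L_s}e^{-(L_s+\lambda')},
\]
which proves~\eqref{eq:Bs}.

\subsubsection{False acceptance requires an isolated group}

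Suppose terminal $i$ accepts. For $s=1,\dots,R+1$, let $S_s$ be the set of terminals that ever reach stage $s$ with the same label as $i$. Here reaching stage $R+1$ means finishing stage $R$. Each label extends the previous one, so
\[
S_1\supseteq S_2\supseteq\dots\supseteq S_{R+1}\ni i .
\]

If $S_1=[m]$, then all terminals have started and have equal compressed strings. Outside the event bounded in~\eqref{eq:merge}, their inputs are equal.

If $S_1\ne[m]$, the chain decreases strictly at most $m-2$ times. So in one of the $m-1$ sweeps it stays equal to a single cut $S$ from beginning to end. Let $s$ be the stage of this sweep that belongs to $S$. Since $S_s=S$, the terminals that reach the stage with $i$'s label are exactly the members of $S$. Since $S_{s+1}=S$, they all finish it with $i$'s view, which passes. Thus $\mc B_s$ occurs.

By~\eqref{eq:merge} and~\eqref{eq:Bs}, false acceptance has probability at most $2^{-\lambda-1}+R2^{-\lambda'}\le2^{-\lambda}$. \hfill$\blacksquare$

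\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:classical}}\label{app:main}

\subsection{Achievability in Theorem~\ref{thm:main}}

Run a passive $(n,\ell,\epsilon)$ protocol. Then run the agreement protocol of Theorem~\ref{thm:agree} on $c\lambda$ fresh copies, with each terminal using its view as its input. A user outputs its key if the agreement protocol accepts, and $\perp$ otherwise. Under a passive Eve, all users accept with probability at least $1-2^{-\lambda}$.

Now let Eve be active. Split the final state as $\omega=\omega_1+\omega_2+\omega_3$, according to these cases:
\begin{enumerate}
\item all terminals finish the passive protocol with the same view;
\item they do not, and no user accepts;
\item they do not, and some user accepts.
\end{enumerate}
The agreement protocol acts only on fresh copies and on views that Eve knows. It can therefore be regarded as part of Eve, and Lemma~\ref{lem:delay} gives $\Delta(\omega_1,\omega_1^{\rm id})\le\epsilon$. Clearly $\omega_2=\omega_2^{\rm id}$. For the last part, regard the passive protocol as part of an Eve who attacks the agreement protocol. This gives $\Tr\omega_3\le2^{-\lambda}$.

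Therefore $\Delta(\omega,\omega^{\rm id})\le\epsilon+2^{-\lambda}$. Taking $\lambda=\lceil\log(1/\epsilon)\rceil$ and letting $n\to\infty$ and then $\epsilon\to0$ gives $C_{\rm A}\ge C_{\rm P}$.

\subsection{Converse in Theorem~\ref{thm:main}}\label{app:conv}

Let $S$ be a cut that is not exposed, with users $i\in S$ and $j\in\bar S$. Consider an active $(n,\ell,\epsilon)$ protocol with $\ell\ge1$. Under a passive Eve, $i$ and $j$ accept and output equal keys with probability at least $1-2\epsilon$.

Form a test for $S$ by running this protocol, with blank announcements in place of halting, and adding two rounds. First $j$ announces its output, and then $i$ announces its output. Since $S$ is not exposed, for every $\xi>0$ some impostor makes these two announcements equal to the same key with probability at least $1-2\epsilon-\xi$.

An active Eve can play this impostor towards $S$, and keep its last announcement as her guess of $i$'s key. In the state $\omega^{\rm id}$, the probability that $i$ accepts and the guess is correct is at most $2^{-\ell}$. Hence
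\[
1-2\epsilon-\xi\le2^{-\ell}+\epsilon\le\tfrac12+\epsilon .
\]
Letting $\xi\to0$ gives $\epsilon\ge1/6$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:classical}}

We have already seen that a simulatable cut is not exposed. For the other direction, consider the test on one copy in which the terminals of $\bar S$ announce their observations and then the terminals of $S$ announce theirs. An impostor is a POVM on $E$, so the distributions that impostors produce form a compact set. If this test does not expose $S$, some POVM reproduces $p$ exactly. Performing that POVM and writing its outcome into $A_{\bar S}$ is a channel which shows that $S$ is simulatable. The formula for $C_{\rm A}$ follows from Theorem~\ref{thm:main}. \hfill$\blacksquare$

\subsection{Proof of Corollary~\ref{cor:cn}}

We show that $C_{\rm A}\ge C_{\rm P}$ by induction on $m$. If no cut has independent sides, every cut is exposed by Theorem~\ref{thm:classical}, and Theorem~\ref{thm:main} applies. Otherwise let $X_S$ and $X_{\bar S}$ be independent.

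If there are users on both sides, the constraints for $B=S$ and $B=\bar S$ in~\eqref{eq:cn} give $C_{\rm P}=0$. If all users are on one side, say in $S$, then removing $\bar S$ does not decrease $C_{\rm P}$, because one terminal of $S$ can sample $X_{\bar S}$ and play the part of $\bar S$. By induction the terminals of $S$ achieve this rate against an active Eve, while $\bar S$ stays silent. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:quantum}}\label{app:quantum}

If a cut $S$ is simulatable, Eve applies $\Lambda$ to each copy and runs the terminals of $\bar S$ herself. All outputs then have the same joint distribution as in a passive run, and she holds those of $\bar S$. The inequality of Appendix~\ref{app:conv} gives $\epsilon\ge1/6$. For the rest of the proof, assume that no cut is simulatable.

\subsection{A test for every cut}

Fix a cut $S$ and a terminal $i\in S$. For each $j\in\bar S$, let $Q_j$ be a system of the same dimension as $A_j$, and fix a finite set of states that spans the operators on $Q_j$. Following~\cite{buscemi12}, the test uses one copy and has four steps.
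\begin{enumerate}
\item For each $j\in\bar S$, terminal $i$ picks one of the fixed states at random and sends it to $j$.
\item Each $j\in\bar S$ measures $Q_jA_j$ in the generalized Bell basis and announces the outcome.
\item Terminal $i$ announces which states it sent.
\item Each terminal of $S$ measures an informationally complete POVM and announces the outcome.
\end{enumerate}
Write $Q=Q_{\bar S}$, and let $\{B_y\}$ be the joint POVM of the second step. An impostor is a POVM $\{N_y\}$ on $QE$, so the distributions that impostors produce form a compact set. Suppose one of them is the honest distribution. The states sent span the operators on $Q$, and the final measurement is informationally complete on $A_S$. So, for all $y$ and all operators $X$ on $Q$,
\[
\Tr_{QE}\big[N_y(X\otimes\rho_{EA_S})\big]=\Tr_{QA_{\bar S}}\big[B_y(X\otimes\rho_{A_{\bar S}A_S})\big].
\]
By linearity, the identity also holds when $Q$ is maximally entangled with a further system $Q'$. Apply to $Q'$ the teleportation correction for outcome $y$, and sum over $y$. The right side becomes $\rho_{A_SA_{\bar S}}$, with $Q'$ in the role of $A_{\bar S}$. The left side becomes $(\id\otimes\Lambda)(\rho_{A_SE})$ for a channel $\Lambda$ from $E$ to $Q'$. This would make $S$ simulatable. Hence the test exposes $S$, and Theorem~\ref{thm:agree} applies.

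\subsection{Protocol construction}

It remains to turn agreement into key. Only copies of $\rho$ are counted, so we use a simple form of state verification~\cite{zh19} and make no attempt to save quantum transmissions. Let $\Psi$ be the projector onto $2^{-\ell/2}\sum_{x\in\{0,1\}^\ell}|x\rangle^{\otimes m}$. Put $M=2^{2\lambda+4}$ and $\delta=2^{-\lambda-2}$.
\begin{enumerate}
\item Terminal $1$ prepares $M$ copies of $\Psi$ and sends every other terminal its shares.
\item The terminals run a $(1,\delta)$ agreement protocol with input $0$. A terminal that rejects halts.
\item Terminal $1$ announces a uniform $J\in[M]$, and for each other copy a uniform choice between the computational and Hadamard bases. All terminals measure those copies as instructed and announce the results. A copy passes if the results are equal in the computational basis, or sum to zero in the Hadamard basis. Each terminal obtains its key by measuring copy $J$ in the computational basis.
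\item The terminals run an agreement protocol with failure probability $\delta$ on their views of step 3. A terminal accepts if that protocol accepts and all tested copies pass in its view.
\end{enumerate}
This uses at most $2c(\lambda+2)\le6c\lambda$ copies of $\rho$. Under a passive Eve, all terminals accept with probability at least $1-2\delta$.

\subsection{Security analysis}

First consider a passive run of step 3 from an arbitrary joint state of the shares and Eve's memory. The two checks on a copy are commuting projectors $P_0$ and $P_1$ with $P_0P_1=\Psi$. Hence $(P_0+P_1)/2\le\Omega$, where $\Omega=(I+\Psi)/2$. Let $\varsigma$ be the subnormalized state of copy $J$, the transcript and Eve's memory when all tested copies pass. Then
\[
\Tr[(I-\Psi)\varsigma]\le\frac1M\Big\|\sum_{J}(I-\Psi)_J\otimes\Omega^{\otimes(M-1)}\Big\|_\infty=\frac1M\max_{1\le t\le M}t\,2^{-(t-1)}=\frac1M ,
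\]
where $t$ counts the copies orthogonal to $\Psi$.

By the gentle measurement inequality, $\|\varsigma-\Psi\varsigma\Psi\|_1\le2M^{-1/2}$. Since $\Psi$ has rank one, $\Psi\varsigma\Psi=\Psi\otimes\varsigma'$, where $\varsigma'$ is within $1/M$ in trace norm of the marginal of $\varsigma$ on the transcript and Eve's memory. Measuring $\Psi$ gives a common uniform key. So with $\mc T$ the set of passing transcripts, the state $\sigma$ of Lemma~\ref{lem:delay} satisfies
\[
\Delta(\sigma,\sigma^{\rm id})\le2M^{-1/2}=2^{-\lambda-1}.
\]

Now let Eve be active. If no terminal ever accepts in step 2, all terminals reject. Otherwise consider the first moment at which one does. Eve can recognize this moment and could stop there. So, except with probability $\delta$, every terminal has by then started step 2. All terminals then hold their shares, and none has begun step 3.

Take the joint state at that moment as the initial state in Lemma~\ref{lem:delay}, and regard the rest of step 2 and all of step 4 as part of Eve. The part of the final state in which all terminals go on to finish step 3 with the same passing view is then within $2^{-\lambda-1}$ of its ideal version. Outside this part, a terminal can accept only if one of the two agreement protocols fails, which has probability at most $2\delta$. Therefore $\Delta(\omega,\omega^{\rm id})\le2^{-\lambda-1}+2\delta=2^{-\lambda}$. \hfill$\blacksquare$

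\section{Proof of Theorem~\ref{thm:tsp}}\label{app:tsp}

Define $\Gamma_E(N)=\Tr_E[(I\otimes N)\rho_{BE}]$ and $\Gamma_A(M)=\Tr_A[(I\otimes M)\rho_{BA}]$. The condition $(\id\otimes\Lambda)(\rho_{BE})=\rho_{BA}$ is equivalent to $\Gamma_E\circ\Lambda^*=\Gamma_A$.

\subsection{From impostors to a map}

Suppose that the cut is not exposed. Fix $k$ and an operator $0\le M\le I$ on $A^k$. Consider the test in which Alice measures $\{M,I-M\}$ and announces the result, after which Bob measures an informationally complete POVM and announces his. By compactness, some impostor reproduces this test exactly. So there is an operator $0\le N\le I$ on $E^k$ with
\begin{equation}\label{eq:pull}
\Gamma_E^{\otimes k}(N)=\Gamma_A^{\otimes k}(M).
\end{equation}
Taking $k=1$ shows that the range of $\Gamma_A$ lies in that of $\Gamma_E$. As $\Gamma_E$ is injective, we may define $\Lambda^*=\Gamma_E^{-1}\circ\Gamma_A$. This map is unital, because $\Gamma_E(I)=\rho_B=\Gamma_A(I)$. Hence $\Lambda$ preserves the trace.

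The map $\Gamma_E^{\otimes k}$ is injective too, so~\eqref{eq:pull} forces $(\Lambda^*)^{\otimes k}(M)=N\ge0$. Thus $(\Lambda^*)^{\otimes k}$ is positive for every $k$, and so is its adjoint $\Lambda^{\otimes k}$.

\subsection{From a map to impostors}

Suppose that $\Lambda$ exists, and take any test with classical links on $k$ copies. For a partial transcript $\tau$, let $M_\tau$ be the effect on $A^k$ of the composition of Alice's instrument elements along $\tau$. The empty transcript has effect $I$. If Bob speaks next, then $M_{\tau a}=M_\tau$ for every announcement $a$. If Alice speaks next, then $\sum_aM_{\tau a}=M_\tau$.

The operators $N_\tau=(\Lambda^*)^{\otimes k}(M_\tau)$ are positive and satisfy the same relations. When it is Alice's turn after $\tau$, the impostor applies the instrument with Kraus operators $N_{\tau a}^{1/2}N_\tau^{-1/2}$. The inverse is taken on the support of $N_\tau$, and the instrument is completed arbitrarily outside it. The product of these operators along $\tau$ is $N_\tau^{1/2}$, so the impostor's effect is $N_\tau$.

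Since $\Gamma_E^{\otimes k}(N_\tau)=\Gamma_A^{\otimes k}(M_\tau)$, and Bob's operations along $\tau$ are unchanged, every transcript has its honest probability. Hence no test with classical links exposes the cut. \hfill$\blacksquare$

\end{document}
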